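\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.05in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\cc}{\mathfrak c}
\newcommand{\net}{\mathbf{Net}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}

\newtheorem{fact}{Fact}[section]
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{proposition}[fact]{Proposition}
\newtheorem{lemma}[fact]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[fact]{Definition}
\newtheorem{example}[fact]{Example}
\newtheorem{remark}[fact]{Remark}

\title[Theta characteristics of singular curves]{Theta characteristics of curves with arbitrary planar singularities, with an application to nets of quadrics}
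\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theta characteristics of a singular curve are its self-dual torsion-free sheaves of rank one. If the curve has a non-simple singularity, they vary in continuous families. For every reduced curve with planar singularities we determine the connected components of the space of theta characteristics, their multiplicities, and the weighted Euler characteristics of the even and the odd part. We also prove that this space is small over the deformation space of the curve. As an application we obtain the intersection multiplicities of the determinant map, from nets of quadrics in any number of variables to plane curves, over all reduced curves.
\end{abstract}

\maketitle

\section{Introduction}

A net of quadrics in $n$ variables has a discriminant, which is a plane curve of degree $n$. The nets with a given reduced discriminant correspond to the theta characteristics of this curve that have no sections. On a smooth curve of genus $g$ there are $2^{g-1}(2^g+1)$ even and $2^{g-1}(2^g-1)$ odd theta characteristics. The corresponding question for singular curves was taken up by Wall \cite{Wa}. Harris \cite{Ha} counted the invertible theta characteristics, Piontkowski \cite{Pi} counted those of a fixed local type, and Goryunov and Zakalyukin \cite{GZ} described the local picture at a simple singularity in terms of Weyl groups. At a non-simple singularity there are infinitely many local types. To our knowledge the topology of the resulting space has not been determined.

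Our main objective is to study this space $\Theta(C)$ for every reduced curve $C$ with planar singularities. The answers are easiest to state when $C$ is irreducible. The classical count then becomes
\[
\chi\big(\Theta^{\pm}(C)\big)=\sum_j(-1)^j\,a_j(C)\;2^{g-j-1}\big(2^{g-j}\pm1\big),
\]
where the $a_j(C)$ are the BPS numbers of $C$, which can be read off from the HOMFLY polynomials of its singularities. The number of connected components of $\Theta(C)$ is $2^{2g-\mu}\prod_p\kappa_p$. Here $\mu$ is the total Milnor number, and the local factor $\kappa_p$ equals $3$ for \emph{every} singularity outside the series $A$ and $D$. For all curves, irreducible or not, the dimension of $\Theta(C)$ is at most half the $\delta$-invariant, and the factor one half is optimal.

The starting point of this work was the paper \cite{DFR} of Domokos, Feh\'er and Rim\'anyi. They found the intersection multiplicities of the determinant map for $n=3$ by calculating the equivariant classes of the orbits of nets of conics. That method needs a classification of the orbits. Our results give a formula for every $n$, and the classification is not needed.

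\section{Structure of the paper}

In Section \ref{sec:moduli} we construct the moduli space of theta characteristics for a family of curves. The essential point is that it is an orbifold, and that the image of the differential of its projection to the base always contains the directions given by the conductor.

In Section \ref{sec:small} we deduce that the projection is small (Theorem \ref{small}). We use the method of higher discriminants of Migliorini and Shende \cite{MS}, which was developed for compactified Jacobians and Hilbert schemes, see also \cite{MSV}.

In Section \ref{sec:comp} we identify the connected components of $\Theta(C)$ with the orbits of the local monodromy group on quadratic forms over $\FF_2$, and we list these orbits. The results are Theorems \ref{orbits} and \ref{count}.

In Section \ref{sec:euler} we calculate the Euler characteristics (Theorem \ref{euler}).

In Section \ref{sec:mult} we return to nets of quadrics. Theorem \ref{mult} gives the multiplicities of the determinant map. Non-reduced discriminants are not treated in this paper.

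\smallskip

We work over $\C$. A \emph{curve} is a connected reduced projective curve with planar singularities. We write $g$ for its arithmetic genus, and $\delta=\sum\delta_p$ and $\mu=\sum\mu_p$ for its total $\delta$-invariant and Milnor number. A \emph{subcurve} $C'\subset C$ is any union of irreducible components, possibly empty or disconnected, and $C''$ denotes the union of the other components. Smooth curves count as nodal.

\section{The moduli space of theta characteristics}\label{sec:moduli}

\subsection{Good families}
Let $\mathcal C\to B$ be a flat projective family of curves over a smooth irreducible variety, and let $C=C_b$ be a fibre. For each $p\in C$ fix a presentation $\widehat\OO_{\mathcal C,p}=\widehat\OO_{B,b}[[x,y]]/(f_p)$. Let $\cc_p\subset\C[[x,y]]$ be the preimage of the conductor of $\widehat\OO_{C,p}$. It has colength $\delta_p$ and contains the Jacobian ideal. Put
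\[
\rho_b:T_bB\to\bigoplus_p\C[[x,y]]/\cc_p,\quad v\mapsto(\partial_vf_p)_p,\qquad K_b=\ker\rho_b .
\]

\begin{definition}
The family is \emph{good} if the following two conditions hold.
\begin{enumerate}[(G1)]
\item Every $\rho_b$ is surjective. In particular $K_b$ has codimension $\delta(C_b)$.
\item If $Y\subset B$ is irreducible and $\codim Y\le\delta(C_b)$ for general $b\in Y$, then $C_b$ is nodal for general $b\in Y$.
\end{enumerate}
\end{definition}

We need two examples.

(a) Every curve is a fibre of a family that is versal at all its points. Locally the base submerses onto the product of the bases of the miniversal deformations of the singularities. This gives (G1). Condition (G2) holds because the $\delta$-constant stratum has pure codimension $\delta$ and nodal curves are dense in it \cite{Te,DH}.

(b) The family of all reduced plane curves of degree $n$ is good. If $\widetilde C$ is the normalization of $C$, then $H^1(C,\cc(n))=H^1(\widetilde C,\omega_{\widetilde C}(3))=0$, which gives (G1). Condition (G2) is Zariski's dimension-theoretic characterization of families of nodal curves \cite{Za}, see also \cite[\S2]{CH}.

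From now on we fix a good family. By (G2) its general member is nodal, and by (G1) the nodes can be smoothed. Hence the open sets $B^{\rm sm}\subset B^{\rm nod}$ of smooth and of nodal curves are dense.

\subsection{Deformations of determinants}
For a square matrix $M$ over $\C[[x,y]]$ let $J(M)$ be the ideal generated by the entries of $\adj M$. The next lemma, and its use in proving smoothness, go back to Fantechi, G\"ottsche and van Straten \cite{FGS}. For Hilbert schemes compare \cite{Sh}.

\begin{lemma}\label{conductor}
If $f=\det M$ is reduced, then $J(M)$ contains the preimage of the conductor of $R=\C[[x,y]]/(f)$.
\end{lemma}

\begin{proof}
Clearly $f\in J(M)$. The $R$-module $F=\coker M$ is torsion-free of rank one. Over $R$ the kernel of $M^T$ is the image of $\adj M^T$, so every homomorphism $F\to R$ has values in $J(M)R$. Embed $F$ in the total quotient ring, and let $\widetilde R$ be the normalization. A general element of $F$ generates the $\widetilde R$-module $F\widetilde R$. Dividing by it we may assume that $1\in F\subset\widetilde R$. Multiplication by an element $c$ of the conductor is then a homomorphism $F\to R$ which maps $1$ to $c$.
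\end{proof}

Let $\mathcal M$ be the stack of pairs $(b,\F)$, where $\F$ is a torsion-free sheaf of rank one on $C_b$. Let $\mathcal H_{l,m}$ be the scheme of tuples $(b,C',Z',Z'')$, where $C'\subset C_b$ is a subcurve, and $Z'\subset C'$, $Z''\subset C''$ are subschemes of length $l$ and $m$. A flat family of subcurves is given locally by a factorization $f_p=f'f''$, so $C''$ varies flatly with $C'$. The scheme $\mathcal H_{l,m}$ is proper over $B$. Indeed, subcurves form a bounded family, and the closure of a one-parameter family of subcurves is locally a divisor in a regular threefold, so the limit has no embedded points.

\begin{proposition}\label{smooth}
Both $\mathcal M$ and $\mathcal H_{l,m}$ are smooth. At each of their points over $b$, the image of the differential of the projection to $B$ contains $K_b$. At $(b,\F)\in\mathcal M$ it contains every $v$ with $\partial_vf_p\in J(M_p)$ for all $p$, where $M_p$ is a square presentation matrix of $\widehat\F_p$.
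\end{proposition}

\begin{proof}
Let $A$ be a local Artin algebra. An $A$-point of either space is described at $p$ by a square matrix $M_p$ over $A[[x,y]]$ with $\det M_p=f_p$.

For $\mathcal M$ take a presentation matrix of $\widehat\F_p$. It can be chosen square, since $\F$ is flat and its fibre has projective dimension one over $\C[[x,y]]$. The ideals $(\det M_p)$ and $(f_p)$ agree off the closed point, hence they agree, and we rescale a row.

For $\mathcal H_{l,m}$ take $M_p=M'\oplus M''$. Here $\det M'=f'$, and the maximal minors of $M'$ with its last column deleted generate the ideal of $Z'$; similarly for $M''$. Such matrices exist by the Hilbert--Burch theorem. (If $p\notin Z'$, then $M'=(f')$.)

Now let $A'\to A$ be a small extension with kernel $\C\epsilon$. Suppose that we can lift the point of $B$ and the matrices $M_p$, keeping the block shape and the equations $\det M_p=f_p$. Then our $A$-point lifts formally at every $p$. For $\mathcal H_{l,m}$ these lifts glue, because over the smooth locus a subcurve lifts uniquely. For $\mathcal M$ the obstruction lies in $\Ext^2(\F,\F)=\bigoplus_p\Ext^2(\widehat\F_p,\widehat\F_p)$, so it vanishes.

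Choose arbitrary lifts, and write $\det M_p-f_p=\epsilon g_p$. By (G1) we can change the lift of the point of $B$ so that $g_p\in\cc_p$ for all $p$. Adding $\epsilon E$ to $M_p$ adds $\epsilon\operatorname{tr}(E\adj M_p)$ to the determinant. This trace runs through all of $J(M_p)$, also when $M_p$ and $E$ are block diagonal. By Lemma \ref{conductor} we can therefore achieve $g_p=0$. This proves smoothness. The case $A=\C$, $A'=\C[\epsilon]$, with the lift of $b$ given by $v$, proves the other claims.
\end{proof}

\subsection{Theta characteristics}
A \emph{theta characteristic} on $C$ is a torsion-free sheaf $\F$ of rank one with an isomorphism $\beta:\F\to\F^D=\mathcal Hom(\F,\omega_C)$. In flat families $\F^D$ commutes with base change, as the curves are Gorenstein. The pairing $\beta$ is automatically symmetric, also in families, since it is symmetric on the smooth locus.

\begin{lemma}\label{poly}
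A theta characteristic $\F$ is an orthogonal sum of stable sheaves of Euler characteristic zero. If there are $k=k(\F)$ summands, then the group of isometries is $\{\pm1\}^k$. The sheaf $\F$ determines $\beta$ up to isometry.
\end{lemma}

\begin{proof}
For a subsheaf $\G\subset\F$ the map $\G\to\G^D$ induced by $\beta$ is generically bijective, hence injective. As $\chi(\G^D)=-\chi(\G)$, we get $\chi(\G)\le0$. In the case of equality $\G\cong\G^D$, and $\G$ is an orthogonal summand. Induction gives the decomposition. The supports of the summands have no common component, so $\operatorname{End}\F=\C^k$, and the rest follows.
\end{proof}

Suppose that $C$ is nodal. Let $S$ be the set of nodes where $\F$ is not free, and let $\nu:C^S\to C$ be the normalization at $S$. Then
\begin{equation}\label{nodal}
\F=\nu_*L,\qquad L\in\operatorname{Pic}C^S,\qquad L^2\cong\omega_{C^S},
\end{equation}
and $k(\F)$ is the number of connected components of $C^S$. In particular a nodal curve has finitely many theta characteristics.

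Let $\mathcal T$ be the stack of triples $(b,\F,\beta)$. For nodal curves it was studied by Jarvis \cite{Jar}, and for curves on a surface, reduced or not, a moduli space was constructed by Sorger \cite{So1}.

\begin{proposition}\label{moduli}
The stack $\mathcal T$ is a smooth Deligne--Mumford stack. At each of its points over $b$, the image of the differential of $\mathcal T\to B$ contains $K_b$. It has a coarse space $\Theta$, and $\pi:\Theta\to B$ is projective. Every component of $\Theta$ dominates $B$. The map $\pi$ is finite over $B^{\rm nod}$ and \'etale of degree $4^g$ over $B^{\rm sm}$.
\end{proposition}

\begin{proof}
Semistable sheaves are bounded, so by Lemma \ref{poly} the stack is of finite type and Deligne--Mumford. The statement about $B^{\rm sm}$ is classical.

\emph{Smoothness.} Consider an $A$-point $(b_A,\F_A,\beta_A)$ and a small extension $A'\to A$. By Proposition \ref{smooth} the lifts of $(b_A,\F_A)$ form a non-empty affine space under the tangent space $T$ of $\mathcal M$. Dualizing a lift, and identifying $\F_A^D$ with $\F_A$ by the symmetric map $\beta_A$, defines an affine involution $\sigma$ of this space. The midpoint of any orbit of $\sigma$ is fixed, and a fixed point is a lift to which $\beta_A$ extends. So $\mathcal T$ is smooth. For $A=\C$ we see that its tangent space maps onto $T^\sigma$. The map $T\to T_bB$ is $\sigma$-invariant, so $T^\sigma$ and $T$ have the same image, which contains $K_b$.

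\emph{Dominance.} First let $C_b$ be nodal, and let $\F$ be as in (\ref{nodal}). At $p\in S$ we have $M_p=\operatorname{diag}(x,y)$, so by Proposition \ref{smooth} the image of $T^\sigma$ in $T_bB$ has codimension at most $|S|$. The kernel of $T\to T_bB$ is $\Ext^1(\F,\F)$, which maps onto $\bigoplus_{p\in S}\Ext^1(\widehat\F_p,\widehat\F_p)$. Here $\widehat\F_p=F_1\oplus F_2$ is the sum of the rings of the two branches. The local group is the sum of the two lines $\Ext^1(F_1,F_2)$ and $\Ext^1(F_2,F_1)$, and $\sigma$ interchanges them. Hence $\dim\Ext^1(\F,\F)^\sigma\ge|S|$, and $\mathcal T$ has dimension at least $\dim B$ at this point.

Now let $Y$ be the closure of the image of a component of $\mathcal T$. By generic smoothness $T_bY\supset K_b$ for general $b\in Y$, so $Y$ meets $B^{\rm nod}$ by (G2). The fibres over $B^{\rm nod}$ are finite, and the estimate above forces $Y=B$.

\emph{Properness.} The preimage of $B^{\rm sm}$ is dense. So it is enough to check the valuative criteria for a family $\mathcal S$ over a discrete valuation ring whose generic fibre is smooth \cite[\S4]{DM}. The surface $\mathcal S$ is normal. Let $j:\mathcal S^\circ\to\mathcal S$ be the inclusion of the locus that is smooth over the base; its complement is finite. Extend a theta characteristic of the generic fibre to a line bundle $L$ on $\mathcal S^\circ$. Then $\beta$ is a rational section of $\omega\otimes L^{-2}$ with vertical divisor. After a ramified base change of degree two this divisor is even, and after twisting $L$ it is zero. The reflexive sheaf $j_*L$ is flat and has a torsion-free special fibre, and $\beta$ extends to an isomorphism with its dual. This proves existence. An isometry between the generic fibres of two extensions has neither zeros nor poles on $\mathcal S^\circ$, because its square has none. Both extensions are reflexive, so the isometry extends. This proves uniqueness.

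The coarse space $\Theta$ is therefore proper over $B$. By Lemma \ref{poly} it maps injectively to the relative moduli space of semistable sheaves \cite{Si}, so it is projective over $B$.
\end{proof}

Near $\F$ the space $\Theta$ is the quotient of a ball $D$ by a linear action of $\{\pm1\}^{k(\F)}$. The kernel of this action is the generic stabilizer $\{\pm1\}$. In particular $\Theta$ is normal and is a rational homology manifold.

We write $\Theta(C)$ for the fibre of $\pi$. It is homeomorphic to the locus of self-dual sheaves of rank one in the moduli space of semistable sheaves on $C$, so its topology does not depend on the family. The parity of $h^0(\F)$ is constant in families \cite{Mu,Ha,So2}. This splits $\Theta(C)$ into an even part $\Theta^+(C)$ and an odd part $\Theta^-(C)$.

\section{The support theorem}\label{sec:small}

\subsection{Reduction to nodal curves}
Call an irreducible subvariety of $B$ \emph{nodal} if it meets $B^{\rm nod}$. Call a constructible complex on $B$ nodal if its singular support $SS$ is a union of conormal varieties of nodal subvarieties. Call a function on $B$ nodal if it is a $\Q$-linear combination of the stalk Euler characteristics of nodal complexes. The following lemma is an orbifold version of the argument of \cite{MS}.

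\begin{lemma}\label{ss}
Let $\pi:X\to B$ be a connected component of $\Theta$ or of $\mathcal H_{l,m}$. Let $Z=X$ or, in the first case, let $Z\subset X$ be the closed set where $k(\F)\ge j$ for some fixed $j$. Then $SS(R\pi_*\Q_Z)\cap T_b^*B\subset K_b^\perp$ for all $b$, and $R\pi_*\Q_Z$ is nodal.
\end{lemma}

\begin{proof}
Let $\Lambda\subset T^*B$ be the set of covectors $(b,\xi)$ that annihilate the image of $d\pi$, computed in a smooth chart, at some point over $b$. It is closed because $\pi$ is proper. By Propositions \ref{smooth} and \ref{moduli} its fibre over $b$ lies in $K_b^\perp$.

Let $h$ be a holomorphic function near $b$ with $h(b)=0$ and $dh_b\notin\Lambda$. In a chart $D$ centred at a point over $b$, the function $h\circ\pi$ is an invariant submersion. So it is one of the coordinates in which the finite group acts linearly. Thus the pair $(X,Z)$ is locally a product with a disc, and $h\circ\pi$ is the projection. The vanishing cycles of $\Q_Z$ with respect to $h\circ\pi$ are therefore zero along $\pi^{-1}(b)$. By properness those of $R\pi_*\Q_Z$ with respect to $h$ are zero at $b$. By \cite[Prop.~8.6.4]{KS} the singular support lies in $\Lambda$.

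The singular support is a union of conormal varieties. If that of $Y$ occurs, then $T_bY\supset K_b$ for general $b\in Y$. By (G1) and (G2), $Y$ is nodal.
\end{proof}

\begin{lemma}\label{principle}
A nodal function that vanishes on $B^{\rm nod}$ is zero.
\end{lemma}

\begin{proof}
By Kashiwara's index formula the function is a linear combination of Euler obstructions $\mathrm{Eu}_Y$ of nodal subvarieties. Suppose that some coefficient is non-zero, and choose $Y$ maximal with this property. The value of the function at a general point of $Y$ is this coefficient. That point lies in $B^{\rm nod}$, a contradiction.
\end{proof}

\subsection{Smallness}
Let $\mathcal L$ be the local system $\pi_*\Q$ of rank $4^g$ on $B^{\rm sm}$.

\begin{theorem}\label{small}
For every good family, $R\pi_*\Q_\Theta[\dim B]=\mathrm{IC}(\mathcal L)$. The map $\pi$ is small: if $Y\subsetneq B$ is irreducible and $b\in Y$ is general, then $2\dim\Theta(C_b)<\codim Y$. For every curve $C$,
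\[ \dim\Theta(C)\le\delta(C)/2 . \]
\end{theorem}

\begin{proof}
Since $\Theta$ is a rational homology manifold, the decomposition theorem \cite{BBD} writes $R\pi_*\Q_\Theta$ as a sum of shifted simple perverse sheaves. The conormal variety of the support of a summand lies in the singular support. By Lemma \ref{ss} every support meets $B^{\rm nod}$. Over $B^{\rm nod}$ the map $\pi$ is finite and all components dominate, so there $R\pi_*\Q[\dim B]$ is $\mathrm{IC}(\mathcal L)$. This proves the first claim.

A projective variety of dimension $d$ has non-zero cohomology in degree $2d$. So the support condition for $\mathrm{IC}(\mathcal L)$ gives the second claim.

Finally put $C=C_b$ in a good family, and let $N\subset B$ be a germ of a submanifold at $b$ with $T_bN\oplus K_b=T_bB$. It has dimension $\delta$, and it is non-characteristic for $R\pi_*\Q$ by Lemma \ref{ss}. Hence $R\pi_*\Q|_N[\delta]$ is perverse \cite[\S10.3]{KS}. Therefore $H^i(\Theta(C);\Q)=0$ for $i>\delta$.
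\end{proof}

\begin{example}
We show that the factor $1/2$ cannot be lowered. Let $m=(2r+1)r$. Let $\C^m$ be the orthogonal sum of $r$ spaces, each with a basis $e_{-r},\dots,e_r$ such that $(e_i,e_j)$ is $1$ for $i+j=0$ and $0$ otherwise. On each summand define a self-adjoint operator by $\Phi e_i=e_{i-1}+ae_i+e_{i+1}$, with $e_{\pm(r+1)}=0$. Choose the $r$ constants $a$ so that $\Phi$ has $m$ distinct eigenvalues. The plane curve $C=\{\det(x-y\Phi)=0\}$ consists of $m$ concurrent lines, so $\delta=\binom m2$.

The completed stalk at the singular point of the theta characteristic $\coker(x-y\Phi)$ is $\C[[y]]^m$, with $x$ acting as $y\Phi$. We may replace it by any $y\Phi$-stable self-dual lattice in $\C((y))^m$, and we obtain another theta characteristic. This construction is finite-to-one, since an isometry is $\pm1$ on each line.

One such lattice is spanned by the vectors $y^ie_i$. Let $\lambda$ be the corresponding coweight of $\SO_m$. The $\SO_m(\C[[y]])$-orbit of the lattice has dimension $\sum_\alpha\max(\langle\alpha,\lambda\rangle,0)$, where $\alpha$ runs through the weights of $\bigwedge^2\C^m$. On this orbit, stability under the self-adjoint operator $y\Phi$ is given locally by $\sum_\gamma\max(\langle\gamma,\lambda\rangle-1,0)$ equations, where $\gamma$ runs through the weights of $S^2\C^m$. Subtracting, we get
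\[
\dim\Theta(C)\ \ge\ \#\{\alpha:\langle\alpha,\lambda\rangle>0\}-r\sum_{i=1}^r(2i-1)
=\frac12\Big(\delta-r^3-\binom r2\Big)-r^3 .
\]
This is $\delta/2-O(\delta^{3/4})$.
\end{example}

\section{Connected components}\label{sec:comp}

\subsection{Monodromy}
Put $C$ in a versal family, let $\Sigma$ be a nearby smooth fibre, and let $H=H_1(\Sigma;\FF_2)$. The theta characteristics of $\Sigma$ correspond to the quadratic forms $q:H\to\FF_2$ whose polarization is the intersection form, and the parity is the Arf invariant \cite{At,Mu,Jo}. Denote the set of these forms by $\mathcal Q$. Every $q\in\mathcal Q$ lies near a unique connected component of $\Theta(C)$, and we say that $q$ \emph{specializes} to it. The \emph{multiplicity} of a component is the number of forms that specialize to it. It can be calculated in any good family, since every family is locally induced from the versal one. Libgober \cite{Li} studied invertible theta characteristics from a related point of view.

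We recall some standard facts \cite{AGV}. For a singular point $p$ let $V_p$ be the first homology of the Milnor fibre with coefficients in $\FF_2$, and let $\Delta_p\subset V_p$ be the set of vanishing cycles. It is a single orbit of the monodromy group of the singularity, and it contains a basis whose transvections generate that group. There is a unique quadratic form $q_p$ on $V_p$ that refines the intersection form and equals $1$ on $\Delta_p$. The maps $V_p\to H$ preserve the intersection form and have mutually orthogonal images. We suppress these maps in the notation. The local monodromy group $\Gamma$ of the versal family, acting on $H$, is generated by the transvections $T_v(u)=u+\langle u,v\rangle v$ with $v\in\bigcup_p\Delta_p$.

For $w\in V_p$ we write $q+w$ for the form $q+\langle w,\cdot\rangle$. For simple singularities we write $W$, $Q$ and $P$ for the Weyl group and the root and weight lattices. In this case $V_p=Q/2Q$, $V_p^*=P/2P$, and $\Delta_p$ is the image of the set of roots.

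\begin{theorem}\label{orbits}
Specialization is a bijection from the set of $\Gamma$-orbits in $\mathcal Q$ to the set of connected components of $\Theta(C)$. In particular, the multiplicity of a component is the size of the corresponding orbit. The orbit of $q$ is
\[ \Gamma q=\Big\{q+\sum_pw_p\ :\ w_p\in X_p\Big\}, \]
where the subsets $X_p\subset V_p$ are given as follows in terms of the linear form $\ell_p=q|_{V_p}+q_p$.
\begin{enumerate}[(a)]
\item If $\ell_p=0$, then $X_p=\{0\}$.
\item If $p$ is simple and $\lambda\in P$ represents $\ell_p$, then $X_p$ is the image of $W\lambda-\lambda$ in $Q/2Q$.
\item If $p$ is not of type $A$ or $D$ and $\ell_p\ne0$, then
\[ X_p=\{w\in V_p:\ q(w)=0,\ \langle w,\cdot\rangle|_{V_p}\ne\ell_p\}. \]
\end{enumerate}
\end{theorem}

Case (b) agrees with the description of Goryunov and Zakalyukin \cite{GZ}. The linear algebra in case (c) is close to \cite[Thm.~6.2]{SSVZ}.

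\begin{proof}
Let $\Theta\to B'\to B$ be the Stein factorization. The components of $\Theta(C)$ are the points of $B'$ over $b$. These correspond to the connected components of the preimage in $B'$ of a small ball around $b$. By Proposition \ref{moduli}, $B'$ is normal and all its components dominate $B$. So each of these connected components remains non-empty and connected when we remove the preimage of the discriminant. What remains is the covering of the smooth locus of the ball with fibre $\mathcal Q$. This proves the first statement.

We have $q\circ T_v=q+v$ if $q(v)=0$, and $q\circ T_v=q$ otherwise. Adding an element of $V_p$ to $q$ does not change $q$ on the other spaces $V_{p'}$. So the orbit has the stated form, where $X_p$ is the set of points that can be reached from $0$ by the following \emph{moves}:
\[ w\to w+v,\qquad v\in\Delta_p,\quad q(w+v)=q(w). \]
The last condition is equivalent to $\ell_p(v)+\langle w,v\rangle=1$. This gives (a). It also gives (b), because a move is then a reflection acting on the class of $\lambda+w$ in $P/2Q$.

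In case (c) the singularity has either multiplicity at least four, or multiplicity three and a single tangent, say $y=0$. Adding a small multiple of $y^3+x^4$ deforms it to $E_6$. So $V_p$ has a basis of vanishing cycles whose intersection graph contains $E_6$ as an induced subgraph. This graph is connected, as $\Delta_p$ is a single orbit. For such a basis, a theorem of Janssen \cite[Thm.~3.8]{Ja} and Brown--Humphries \cite{BH}, see also \cite{Se}, states that
\[ \Delta_p=\{v\in V_p:\ q_p(v)=1,\ v\notin\rad\}, \]
where $\rad$ is the radical of the intersection form on $V_p$. Moreover this form has rank at least $6$.

Let $X$ be the set claimed in (c). Moves are reversible and preserve $q(w)$, and no move is possible at a point $w$ with $\langle w,\cdot\rangle=\ell_p$. Hence $X_p\subset X$. Conversely let $w\in X$, and suppose first that $w\notin\rad$. Then $\ell_p$ and $\langle w,\cdot\rangle$ are linearly independent, so
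\[ E=\{v\in V_p:\ \ell_p(v)=1,\ \langle w,v\rangle=\ell_p(w)\} \]
is an affine subspace of codimension two. The intersection form is non-zero on its direction, so $q_p|_E$ is a non-zero polynomial function of degree two. Such a function equals $1$ on at least a quarter of its domain, that is, on at least $|V_p|/16$ points. The set $\rad\cup(w+\rad)$ has at most $|V_p|/32$ points. So there is $v\in E$ outside this set with $q_p(v)=1$. Then $q(v)=0$. Since $q_p(w)=\ell_p(w)$, we also have $q_p(v+w)=1$. Thus $v$ and $v+w$ lie in $\Delta_p$, and $0\to v\to w$ is a sequence of moves.

If $w\in\rad$, first make any move $0\to v$. This is possible because $\ell_p\ne0$ and $\Delta_p$ spans $V_p$. Then apply the previous case to the form $q+v$ and the vector $w+v\notin\rad$.
\end{proof}

\subsection{The number of components}

\begin{theorem}\label{count}
If $C$ is irreducible, then $\Theta(C)$ has exactly $2^{2g-\mu}\prod_p\kappa_p$ connected components, where
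\[
\kappa_p=\begin{cases}(m+2)/2&\text{if $p$ is of type $A_m$},\\ (m+7)/4&\text{if $p$ is of type $D_m$},\\ 3&\text{for every other singularity}.\end{cases}
\]
The component to which $q$ specializes has multiplicity $\prod_p|X_p|$.
\end{theorem}

\begin{proof}
The complement of the Milnor fibres in $\Sigma$ is connected, so $\bigoplus V_p\to H$ is injective. This gives the last statement. It also shows that $\mathcal Q$ consists of $2^{2g-\mu}$ cosets of $\bigoplus V_p$, and that $(\ell_p)_p$ is equidistributed in $\bigoplus V_p^*$ as $q$ runs through $\mathcal Q$. The coset of $q$ contains $\prod_po_p(\ell_p)$ orbits, where $o_p(\ell_p)$ is the number of classes into which the moves divide $V_p$. It remains to show that the mean value of $o_p$ on $V_p^*$ is $\kappa_p$.

Suppose that $p$ is not of type $A$ or $D$. Each $w$ with $\langle w,\cdot\rangle=\ell_p$ is a class by itself, and the mean number of such $w$ is $1$. By Theorem \ref{orbits}(c), applied to the forms $q+w$, the other points form one class for each value of $q$. Both values occur among them, since each is taken on at least a quarter of $V_p$, while at most $|V_p|/64$ points were removed. So the mean value is $3$.

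If $p$ is simple, then $o_p(\ell_p)$ is the number of $W$-orbits on $(\lambda+Q)/2Q$. This number depends only on $\lambda$ modulo $Q+2P$. So its mean value is the number of $W$-orbits on $P/2Q$, divided by $|P/Q|$. These orbits correspond to the dominant weights of level at most two. There are $\binom{m+2}2$ such weights for $A_m$ and $m+7$ for $D_m$, while $|P/Q|$ is $m+1$ and $4$ respectively.
\end{proof}

Both arguments apply to $E_6$, $E_7$ and $E_8$. The second one gives $9/3$, $6/2$ and $3/1$, in agreement with the first.

\section{Euler characteristics}\label{sec:euler}

Let $C^{[m]}$ be the Hilbert scheme of $m$ points on $C$, and put $z=(1-t)^2/t$. Define integers $a_j(C)$ and a series $N_C(z)$ by
\[
t^{1-g}\sum_{m\ge0}\chi(C^{[m]})\,t^m=\sum_{j\ge0}a_j(C)\,z^{g-1-j}=N_C(z).
\]
We use the same definition for subcurves, with $1-g=\chi(\OO_C)$. Then $N$ is multiplicative for disjoint unions, and $N_\emptyset=1$. For irreducible curves the $a_j$ are, up to sign and indexing, the BPS numbers of \cite{PT}, see \cite{Sh}. By Maulik's proof \cite{Ma} of the conjecture of Oblomkov and Shende \cite{OS}, they are determined by the HOMFLY polynomials of the links of the singularities.

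The punctual Hilbert schemes of a node have generating series $1+\sum_{m\ge1}mt^m=1+z^{-1}$. Hence for a nodal curve with $e$ nodes
\begin{equation}\label{Nnodal}
N_C(z)=z^{g-1}(1+z^{-1})^e .
\end{equation}
Each $a_j$ is a finite linear combination of the functions $\chi(C^{[m]})$, so it is nodal by Lemma \ref{ss}. Apply Lemma \ref{principle} on the open set where $\delta\le\delta(C)$. We recover the known fact that $a_j(C)=0$ for $j>\delta(C)$. So $N_C$ is a Laurent polynomial.

For a constructible function $\phi$ we write $\int\phi\,d\chi=\sum_cc\,\chi(\phi^{-1}(c))$. We weight each theta characteristic by the reciprocal $2^{-k(\F)}$ of its number of isometries.

\begin{theorem}\label{euler}
For every curve $C$,
\begin{align}
\int_{\Theta(C)}2^{-k(\F)}\,d\chi&=(-1)^{g-1}\sum_{C'\subset C}N_{C'}(-4)\,N_{C''}(-4),\label{total}\\
\int_{\Theta(C)}(-1)^{h^0(\F)}\,2^{-k(\F)}\,d\chi&=(-1)^{g-1}N_C(-2).\label{signed}
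\end{align}
The sum runs through all subcurves, including $\emptyset$ and $C$. In particular, if $C$ is irreducible, then
\begin{equation}\label{irr}
\chi\big(\Theta^{\pm}(C)\big)=\sum_{j=0}^{\delta}(-1)^j\,a_j(C)\;2^{g-j-1}\big(2^{g-j}\pm1\big).
\end{equation}
\end{theorem}

\begin{proof}
Put $C$ in a good family. The left sides of (\ref{total}) and (\ref{signed}) are nodal functions by Lemma \ref{ss}. So are the right sides. Indeed, the genera of $C'$ and $C''$ are locally constant on $\mathcal H_{l,m}$, so the right sides are finite linear combinations of the Euler characteristics of the fibres of the components of the schemes $\mathcal H_{l,m}$. By Lemma \ref{principle} we may assume that $C$ is nodal.

Let $C$ have $e$ nodes and $c$ irreducible components, and let $\tilde g$ be the sum of their geometric genera. Then $g-1=\tilde g+e-c$. We use the description (\ref{nodal}). A square root of $\omega_{C^S}$ exists if and only if every component of the normalization carries an even number of points over the nodes outside $S$. The indicator function of this condition is
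\[ 2^{-c}\sum_s\prod_{p\notin S}s_p . \]
Here $s$ assigns a sign to each irreducible component, and $s_p$ is the product of the signs of the two branches at $p$. If square roots exist and $C^S$ has $k$ connected components, then their number is $|\operatorname{Pic}(C^S)[2]|=2^{2\tilde g+e-|S|-c+k}$. So the left side of (\ref{total}) is
\[
\sum_S2^{2\tilde g+e-|S|-2c}\sum_s\prod_{p\notin S}s_p=4^{g-1}\sum_s\prod_p\Big(\frac{s_p}2+\frac14\Big).
\]
A choice of signs is the same as a subcurve $C'$. If $C'$ meets $C''$ in $d$ points, the corresponding term is $4^{g-1}(3/4)^{e-d}(-1/4)^d$. By (\ref{Nnodal}) we have $N_{C'}N_{C''}=z^{g-1-d}(1+z^{-1})^{e-d}$. This proves (\ref{total}).

For (\ref{signed}) we use an argument of Harris \cite{Ha}. Suppose that $C^S$ has a node $p$, and let $L$ be a square root of $\omega_{C^S}$. Let $L'$ be its pull-back to the normalization of $C^S$ at $p$, and let $p_1,p_2$ be the points over $p$. Then $L'^2=\omega(p_1+p_2)$. By Riemann--Roch and duality, the image of $H^0(L')$ in $L'_{p_1}\oplus L'_{p_2}$ is a line. By the residue theorem this line is isotropic for the form $\operatorname{Res}_{p_1}u^2+\operatorname{Res}_{p_2}u^2$. The two isotropic lines are the two ways of gluing $L'$ to a square root of $\omega_{C^S}$. So the numbers of sections of these two square roots differ by one. Changing the gluing at $p$ is thus an involution that reverses the parity, and the total contribution of $S$ is zero.

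Only the full normalization remains. By the classical count it contributes $2^{\tilde g-c}=2^{g-1-e}$. By (\ref{Nnodal}) this equals $(-1)^{g-1}N_C(-2)$.

If $C$ is irreducible, then $k(\F)=1$, and (\ref{irr}) follows by adding and subtracting the two formulas.
\end{proof}

\begin{example}
Table \ref{tab:rational} concerns rational curves with a single, unibranch, singular point. The numbers $a_j$ come from \cite{OS}, the multiplicities from Theorem \ref{orbits}, and the Euler characteristics from (\ref{irr}). In the first four rows $\Theta(C)$ is finite, so the two theorems can be checked against each other.

The last row is realized by the plane quintic $y^4z=x^5$. One component is the point $\OO_C(1)$. All $2080$ even theta characteristics of a smoothing specialize to a single connected space of Euler characteristic $2$. The other $2015$ odd ones specialize to a connected space of Euler characteristic $3$.
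\end{example}

\begin{table}[ht]
\caption{Rational curves with one singular point}\label{tab:rational}
\begin{tabular}{|l|l|l|l|c|c|}
\hline
singularity & $a_0,\dots,a_g$ & even mult. & odd mult. & $\chi(\Theta^+)$ & $\chi(\Theta^-)$\\
\hline
$y^2=x^3$ & $1,2$ & $3$ & $1$ & $1$ & $1$\\
$y^2=x^5$ & $1,4,3$ & $10$ & $1,\ 5$ & $1$ & $2$\\
$y^3=x^4$ & $1,6,10,5$ & $36$ & $1,\ 27$ & $1$ & $2$\\
$y^3=x^5$ & $1,8,21,21,7$ & $1,\ 135$ & $120$ & $2$ & $1$\\
$y^4=x^5$ & $1,12,55,121,133,70,14$ & $2080$ & $1,\ 2015$ & $2$ & $4$\\
\hline
\end{tabular}
\end{table}

\section{Nets of quadrics, multiplicities of the determinant map}\label{sec:mult}

Let $U=\C^n$, $V=\C^3$ and $\net=\Hom(S^2U,V)$. A net $\varphi$ is a symmetric matrix of linear forms on $\mathbf P(V^*)$, so we have the determinant map $\det:\net\to S^nV$. If $\det\varphi$ is reduced, then
\[ \F_\varphi=\coker\big(\varphi:U\otimes\OO(-2)\to U^*\otimes\OO(-1)\big) \]
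is a theta characteristic without sections on the curve $\det\varphi=0$. Take for $B$ the family of reduced plane curves of degree $n$. The space of nets with reduced determinant is then a principal $\GL(U)$-bundle over the open substack of $\mathcal T$ where $h^0=0$, see \cite{Wa,So1,Be}. The number $k(\varphi)=k(\F_\varphi)$ is the largest number of diagonal blocks into which $\varphi$ can be split by a change of basis in $U$.

\begin{theorem}\label{mult}
Let $X\subsetneq S^nV$ be an irreducible closed cone whose general member is reduced. Let $Y$ be an irreducible component of $\det^{-1}X$ that dominates $X$. Let $\varphi\in Y$ be general, and let $C$ be its discriminant curve.
\begin{enumerate}[(i)]
\item The excess $d=\codim X-\codim Y$ satisfies $2d<\codim X$ and $2d\le\delta(C)$.
\item If $d=0$, then the intersection multiplicity and the scheme-theoretic multiplicity of $Y$ in $\det^{-1}X$ are both equal to
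\[ 2^{k(\varphi)-1}\,|\Gamma q|, \]
where $q$ is any form that specializes to $\F_\varphi$, and $\Gamma q$ is the orbit described in Theorem \ref{orbits}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\overline X\subset B$ be the image of the reduced members of $X$. The component $Y$ corresponds to a component $\overline Y$ of $\pi^{-1}\overline X$ of the same codimension. So $d$ is the dimension of the general fibre of $\overline Y\to\overline X$, and (i) follows from Theorem \ref{small}.

Suppose that $d=0$. As $\varphi$ is general, $\F_\varphi$ lies on no other component of $\pi^{-1}\overline X$, so it is an isolated point of $\Theta(C)$. By Theorem \ref{orbits} the germ of $\pi$ at this point is finite of degree $|\Gamma q|$. The smooth chart $D$ has degree $2^{k(\varphi)-1}$ over $\Theta$. Thus $D\to B$ is a finite, hence flat, map of smooth germs of degree $2^{k(\varphi)-1}|\Gamma q|$. By generality $\overline X$ is smooth at $C$, and its reduced preimage in $D$ maps isomorphically onto it. So this degree is the scheme-theoretic multiplicity of $Y$. By flatness it is also the intersection multiplicity.
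\end{proof}

If $C$ has only simple singularities, then $\Theta(C)$ is finite \cite{Pi}, and the condition $d=0$ is automatic.

\begin{example}
For $n=3$ we have $H=\FF_2^2$, and there are three even forms. Suppose that the cubic is singular and nodal. Then all vanishing cycles have the same non-zero class in $H$, so $\Gamma$ interchanges two even forms and fixes the third. The fixed one specializes to the invertible sheaf, where $\pi$ is \'etale by Proposition \ref{smooth}. For the other singular reduced cubics, $\Gamma$ is transitive on the even forms. We obtain Table \ref{tab:cubics}, in which the orbits of nets of conics are named as in \cite{DFR}. The multiplicities are exactly those found in \cite[\S7]{DFR} by equivariant cohomology.
\end{example}

\begin{table}[ht]
\caption{Multiplicities for nets of conics}\label{tab:cubics}
\begin{tabular}{|l|c|c|c|c|}
\hline
discriminant & orbit & $k(\varphi)$ & $|\Gamma q|$ & multiplicity\\
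\hline
cuspidal cubic & $C$ & $1$ & $3$ & $3$\\
conic and secant & $D$ & $2$ & $2$ & $4$\\
 & $D^*$ & $1$ & $1$ & $1$\\
conic and tangent & $F^*$ & $2$ & $3$ & $6$\\
triangle & $E$ & $3$ & $2$ & $8$\\
 & $E^*$ & $1$ & $1$ & $1$\\
three concurrent lines & $(1^4)$ & $3$ & $3$ & $12$\\
\hline
\end{tabular}
\end{table}

\begin{remark}
The pull-back formulas of \cite[\S7]{DFR} also contain components that do not dominate $X$, such as the orbit $F$, whose discriminant contains a double line. Our results say nothing about them. For non-reduced curves the isometry groups can be infinite and the conductor has infinite colength, so a different argument would be needed.
\end{remark}

\end{document}
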